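\documentclass[preprint,eqsecnum,nofootinbib,prd,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Complete Spectrum of the Klein-Fock-Gordon Equation with Coulomb plus Ring-Shaped Potentials of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the spectral problem for the Klein-Fock-Gordon equation with equal scalar and vector potentials $S=V=-a/r+(\gamma+\beta\cos\theta+\alpha\cos^2\theta)/(r^2\sin^2\theta)$, for all real couplings and at all energies. The known solutions apply only where certain energy-dependent exponents are real. We prove that the Hamiltonian is essentially self-adjoint however strong the attraction, and we find its Green function. There is no singular continuous spectrum. The absolutely continuous spectrum is $(-\infty,-Mc^2]\cup[E_*,\infty)$ with an explicit threshold $E_*\le Mc^2$, and an arbitrarily weak attractive singularity on the axis closes the gap completely. We give an exact existence criterion for each bound state, including those embedded in the continuum, together with orthonormal wave functions and the completeness relation. The limit $c\to\infty$ of the evolution always exists, and it conserves probability if and only if $E_*=Mc^2$.
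\end{abstract}

\maketitle

\section{Introduction}

Ring-shaped potentials are among the few noncentral interactions for which wave equations separate. The standard examples are due to Hartmann [1], Makarov et al.\ [2] and Hautot [3]. They serve as models of ring molecules and deformed nuclei. A family containing the Hartmann and Makarov potentials is
\begin{equation}\label{V}
V(r,\theta)=-\frac{a}{r}+\frac{f(\theta)}{r^2},\qquad
f(\theta)=\frac{\gamma+\beta\cos\theta+\alpha\cos^2\theta}{\sin^2\theta}.
\end{equation}
We use units $\hbar=M=1$ and keep the speed of light $c$.

The Klein-Fock-Gordon (KFG) equation with equal scalar and vector potentials of this type has been studied many times. Bound states for $\alpha=0$ were obtained by Alhaidari, Bahlouli and Al-Hasan [4], by Yasuk, Durmus and Boztosun [5], and by Chabab and Oulne [6]. Dong and Lozada-Cassou [7] treated $\beta=\gamma=0$. The whole family \eqref{V} was considered by Nagiyev, Ahmadov and Tarverdiyeva [8]. They derived separated wave functions and an implicit energy equation, constructed the radial $SU(1,1)$ algebra, and concluded that the spectrum is discrete for $|E|<c^2$ and continuous for $|E|>c^2$. Recently Nagiyev and Badalov [9] examined the boundary conditions of a related double ring-shaped model, at fixed energy and for repulsive barriers.

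These solutions require the exponents of the wave function on the axis and at the origin to be real. In Ref.\ [4], for instance, the magnetic quantum numbers that violate this condition are discarded. However, the exponents depend on the energy. If $f$ is singular at a pole, one of them is imaginary on a half-line of energies for every magnetic quantum number, even when $f$ is repulsive. For the Schr\"odinger equation an imaginary exponent signals a fall to the centre, and an additional boundary condition must be chosen [10]. The works above therefore leave open whether the model has a definite time evolution, what its whole spectrum is, and which quantum numbers correspond to bound states.

We answer these questions for all real $a,\alpha,\beta,\gamma$. No boundary condition has to be chosen (Theorem 1). Our main result, Theorem 2, lists all bound states and shows that the rest of the spectrum is absolutely continuous and equals
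\begin{equation}\label{main}
(-\infty,-c^2]\cup[E_*,\infty),\qquad E_*=c^2\min(1,\,w_{00}-1).
\end{equation}
Here, with $\sigma=\sqrt{\alpha+\gamma+\beta}+\sqrt{\alpha+\gamma-\beta}$,
\begin{equation}\label{w00}
w_{00}=\begin{cases}
0, & \alpha+\gamma<|\beta|,\\
\frac12\,(2\sqrt{\alpha}-\sigma)^{-2}, & \alpha+\gamma\ge|\beta|,\quad 4\alpha>\sigma^2,\\
\infty, & \alpha+\gamma\ge|\beta|,\quad 4\alpha\le\sigma^2.
\end{cases}
\end{equation}
Thus the division of the spectrum stated in Ref.\ [8] holds exactly when $w_{00}\ge2$. For all other couplings the continuum enters the mass gap.

Several of our tools come from elsewhere. Nelson [11] observed that a complex mass removes the ambiguity of the Schr\"odinger equation with a singular potential, and that the limit of real mass can be nonunitary; see also Kato [12]. We use the same mechanism, since for $S=V$ a complex energy acts as a complex mass. The radial Coulomb problem with complex parameters was analysed by Derezi\'nski and Richard [13], and complex Coulomb levels caused by an absorbing centre appear in Voronin's work [14]. Essential spectrum created at a singular endpoint is known for systems of ordinary differential equations [15]. Shabad [16] treated a singular centre as an additional scattering channel. The separation of variables and the form of the energy equation are those of Ref.\ [8].

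The paper is arranged as follows. In Section II we construct the Hamiltonian. Section III treats the radial equation, and Section IV the angular equation and the Green function. The spectrum and the wave functions are found in Section V. Section VI is devoted to the nonrelativistic limit, and Section VII contains the conclusions.

\section{The relativistic model and its Hamiltonian}

For $S=V$ the KFG equation $[(i\partial_t-V)^2+c^2\Delta-(c^2+S)^2]\psi=0$ can be written as
\begin{equation}
(i\partial_t-c^2-2V)(i\partial_t+c^2)\psi=-c^2\Delta\psi .
\end{equation}
Put $u=(i\partial_t+c^2)\psi$ and $v=c\nabla\psi$. Then $\Psi=(u,v)$ satisfies $i\partial_t\Psi=\hat H\Psi$, where
\begin{equation}\label{H}
\hat H=\begin{pmatrix} c^2+2V & -c\dv\\ c\nabla & -c^2\end{pmatrix}.
\end{equation}
The Hilbert space is $\mathcal H=L^2(\R^3)\oplus\mathcal G$, where $\mathcal G$ is the closure of $\nabla C_c^\infty(\R^3)$ in $L^2(\R^3;\mathbb C^3)$. Scalar products are antilinear in the first argument. For a stationary state $u=(E+c^2)\psi$, and an integration by parts gives $\|\Psi\|^2=2(E+c^2)\int(E-V)|\psi|^2$. So on bound states the squared norm is the KFG charge times $E+c^2$.

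Let $\rho=r\sin\theta$ and $\Omega=\{\rho>0\}$. We write $H^1$ for the Sobolev space $H^1(\R^3)$. Recall that $u\in H^1$ implies $u/r\in L^2$ (Hardy's inequality). Also, a function which is smooth in $\Omega$ and square integrable together with its gradient belongs to $H^1$.

\begin{theorem}
Let $V$ be any real function that is locally bounded in $\Omega$. Then \eqref{H} is essentially self-adjoint on $\mathcal D=C_c^\infty(\Omega)\oplus\nabla C_c^\infty(\R^3)$. The domain of its closure is
\begin{equation}\label{dom}
\{(u,v)\in H^1\oplus\mathcal G:\ 2Vu-c\dv v\in L^2(\Omega)\},
\end{equation}
where the derivatives in the last condition are distributions in $\Omega$.
\end{theorem}

\pf Take a smooth real function $\omega$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\zeta_j=\omega(-j^{-1}\ln\rho)\,\omega(r/j)\in C_c^\infty(\Omega)$. The gradient of the first factor is supported in $e^{-2j}\le\rho\le e^{-j}$ and is bounded by $C/(\rho|\ln\rho|)$. The logarithmic Hardy inequality
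\[
\int_{\rho<1/2}\frac{|u|^2}{\rho^2\ln^2\rho}\le C\|u\|_{H^1}^2
\]
and dominated convergence show that $\zeta_ju\to u$ in $H^1$ for every $u\in H^1$. In particular $C_c^\infty(\Omega)$ is dense in $H^1$, and $\nabla C_c^\infty(\Omega)$ is dense in $\mathcal G$.

The operator is symmetric on $\mathcal D$. Suppose that its adjoint maps $(u,v)$ to $(h,F)$. Testing against the two components of $\mathcal D$ gives
\[
(c^2+2V)u-c\dv v=h\ \text{ in }\Omega,\qquad c\Delta u=\dv(F+c^2v)\ \text{ in }\R^3 .
\]
The Fourier transform of $F+c^2v\in\mathcal G$ is parallel to the momentum, so the second equation means $c\nabla u=F+c^2v$. Hence the adjoint acts by \eqref{H} on the domain \eqref{dom}. On that domain
\[
\ip{u}{2Vu-c\dv v}=\lim_{j\to\infty}\Big[\int 2\zeta_jV|u|^2+c\ip{\nabla(\zeta_ju)}{v}\Big].
\]
The integral is real, so the imaginary part of the limit is $c\im\ip{\nabla u}{v}$. It cancels the contribution $c\im\ip{v}{\nabla u}$ of the second row. The adjoint is therefore symmetric, which proves the theorem. \epf

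From now on $\hat H$ denotes the closure. If real cut-off potentials $V_j$ converge to $V$ in $L^2_{\rm loc}(\Omega)$, then $\hat H_j\Psi\to\hat H\Psi$ on the common core $\mathcal D$. Hence $e^{-it\hat H_j}\to e^{-it\hat H}$ strongly [17, Theorems VIII.21 and VIII.25]. All ways of smoothing the singularities that keep $S=V$ thus lead to the same evolution.

Eliminating $v$ leads to the equation
\begin{equation}\label{T}
(-w^{-1}\Delta+2V-z)u=h\quad\text{in }\Omega,
\end{equation}
where
\begin{equation}\label{wz}
w=1+E/c^2,\qquad z=E-c^2=c^2(w-2).
\end{equation}
More precisely, let $w\neq0$, $h\in L^2$, and let $u\in H^1$ solve \eqref{T}. By \eqref{dom},
\begin{equation}\label{lift}
\Phi=\big(u,\nabla u/(cw)\big)\in D(\hat H),\qquad (\hat H-E)\Phi=(h,0).
\end{equation}
For Section VI it is useful to let $w$ and $z$ vary independently.

\begin{lemma}
For complex $w\ne0$ and $z$, and $h\in L^2$, every solution $u\in H^1$ of \eqref{T} satisfies
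\begin{equation}\label{imag}
\im\ip{h}{u}=\im z\,\|u\|^2+|w|^{-2}\im w\,\|\nabla u\|^2 .
\end{equation}
If $\im w>0$ and $\im z>0$, there is exactly one such solution $u=R(w,z)h$, and $\|R(w,z)\|\le1/\im z$. Under \eqref{wz}, $R(w,z)$ is the upper left block of $(\hat H-E)^{-1}$.
\end{lemma}

\pf Let $B={\rm diag}(c^2+z,\,c^2(w-1))$. The equation $(\hat H-B)(u,v)=(h,0)$ is equivalent to \eqref{T} with $u\in H^1$ and $v=\nabla u/(cw)$. Since the expectation values of $\hat H$ are real, \eqref{imag} follows. If $\im w,\im z>0$, then $\hat H-B$ and its adjoint are bounded below, so $\hat H-B$ is invertible. The norm bound follows from \eqref{imag}. Under \eqref{wz}, $B$ is $E$ times the identity. \epf

Now let $V$ be given by \eqref{V}. Rotations about the axis split $\hat H$ into parts $\hat H_m$, $m\in\mathbb Z$, acting in $\mathcal H_m=L_m^2\oplus\mathcal G_m$. Put $x=\cos\theta$, $e_m=e^{im\varphi}/\sqrt{2\pi}$ and
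\begin{equation}
b_\pm=2(\alpha+\gamma\pm\beta),\qquad \alpha_0=a/c,\qquad \kappa^2=-wz .
\end{equation}
If $\Theta$ solves the angular equation
\begin{equation}\label{ang}
\hat A\Theta\equiv\Big[-\partial_x(1-x^2)\partial_x+\frac{m^2+wb_+}{2(1-x)}+\frac{m^2+wb_-}{2(1+x)}-2\alpha w+\frac14\Big]\Theta=\lambda^2\Theta,
\end{equation}
then
\begin{gather}
(-w^{-1}\Delta+2V-z)\,r^{-1}y(r)\Theta e_m=(wr)^{-1}(\hat Ly)\,\Theta e_m,\label{sep}\\
\hat L=-\partial_r^2+\frac{\lambda^2-1/4}{r^2}-\frac{2aw}{r}+\kappa^2 .
\end{gather}

\section{The solutions of the radial equation}

Let $\re\lambda\ge0$, and let $w,z\neq0$ lie in the closed upper half-plane. With $\sqrt w,\sqrt z$ in the closed first quadrant, put
\begin{equation}
\kappa=-i\sqrt w\sqrt z,\qquad \eta=aw/\kappa,\qquad p=\lambda+\tfrac12-\eta .
\end{equation}
Then $\re\kappa\ge0$, with strict inequality if $\im z>0$. For real $E$ in \eqref{wz} there are two cases. If $0<w<2$, then $\kappa=c\sqrt{w(2-w)}$ and $\eta=\alpha_0\sqrt{w/(2-w)}$. If $w\notin[0,2]$, then $\re\kappa=\re\eta=0$.

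The equation $\hat Ly=0$ is solved by the Whittaker functions $M_{\eta,\lambda}(2\kappa r)$ and $W_{\eta,\lambda}(2\kappa r)$. The first behaves as $(2\kappa r)^{\lambda+1/2}$ at zero, and the second as $(2\kappa r)^\eta e^{-\kappa r}$ at infinity. Their Wronskian in $r$ is $-2\kappa\Gamma(1+2\lambda)/\Gamma(p)$ [13,18]. If $p=-n$ with $n=0,1,2,\dots$, both are proportional to
\begin{equation}\label{lag}
y_n(r)=(2\kappa r)^{\lambda+1/2}e^{-\kappa r}L_n^{2\lambda}(2\kappa r).
\end{equation}
For all other $p$ we have the Green kernel
\begin{equation}\label{g}
g(r,r')=\frac{\Gamma(p)}{2\kappa\,\Gamma(1+2\lambda)}\,M_{\eta,\lambda}(2\kappa r_<)\,W_{\eta,\lambda}(2\kappa r_>).
\end{equation}
For $\chi\in C_c^\infty(0,\infty)$, the function $g\chi=\int g(\cdot,r')\chi(r')dr'$ is the unique solution of $\hat Ly=\chi$ that is a multiple of $M_{\eta,\lambda}$ near zero and of $W_{\eta,\lambda}$ near infinity.

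\begin{lemma}
Let $w\ne0$ be real and $z=c^2(w-2)$, the case $z=0$ included. The equation $\hat Ly=0$ has a solution $y\neq0$ with $y,\,y/r\in L^2(0,\infty)$ if and only if $0<w<2$, $\lambda>0$ and $p=-n$. This solution is a multiple of \eqref{lag}.
\end{lemma}

\pf Near zero, two independent solutions behave as $r^{1/2\pm\lambda}$, or as $r^{1/2}$ and $r^{1/2}\ln r$ if $\lambda=0$. So $y/r\in L^2$ near zero if and only if $\re\lambda>0$ and $y$ is the solution with exponent $1/2+\lambda$.

If $w\notin[0,2]$, every solution is asymptotic at infinity to $C_1r^\eta e^{-\kappa r}+C_2r^{-\eta}e^{\kappa r}$ with $\re\kappa=\re\eta=0$, and no nonzero one is in $L^2$. If $w=2$, then $y$ is a multiple of $\sqrt rJ_{2\lambda}(4\sqrt{ar})$, $r^{\lambda+1/2}$ or $\sqrt rI_{2\lambda}(4\sqrt{|a|r})$, according as $a>0$, $a=0$ or $a<0$. None of these is in $L^2$. If $0<w<2$, square integrability means that $M_{\eta,\lambda}$ is proportional to $W_{\eta,\lambda}$, that is, $p=-n$. Then $\lambda$ is real because $\eta$ is. \epf

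The next estimate will let us sum the partial waves on the real energy axis.

\begin{lemma}
Let $\eta$ and $\im\lambda$ be bounded, let $\kappa$ range over a compact subset of $\{\re\kappa\ge0,\ \kappa\ne0\}$, and let $r,r'$ range over a compact subset of $(0,\infty)$. Then $|g(r,r')|\le C/\re\lambda$ for all sufficiently large $\re\lambda$.
\end{lemma}

\pf We use the representations [18, Chapter 13]
\begin{align*}
M_{\eta,\lambda}(\zeta)&=\zeta^{1/2+\lambda}e^{-\zeta/2}\,{}_1F_1(p;2\lambda+1;\zeta),\\
\Gamma(p)W_{\eta,\lambda}(\zeta)&=\zeta^{1/2-\lambda}e^{-\zeta/2}\int_0^\infty e^{-t}t^{p-1}(t+\zeta)^{2\lambda-p}dt .
\end{align*}
For large $\re\lambda$ we have $|p+j|\le|2\lambda+1+j|$ for all $j\ge0$, so $|{}_1F_1|\le e^{|\zeta|}$. Both exponents in the integral then have positive real part and bounded imaginary part. The integral is therefore bounded in modulus by
\[
C\int_0^\infty e^{-t}(t+|\zeta|)^{2\re\lambda-1}dt\le Ce^{|\zeta|}\Gamma(2\re\lambda).
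\]
Consequently $|g|\le C(r_</r_>)^{\re\lambda}\,\Gamma(2\re\lambda)/|\Gamma(1+2\lambda)|$, and Stirling's formula gives the claim. \epf

\section{The solutions of the angular equation and the Green function}

Equation \eqref{ang} has the Jacobi polynomial solutions [3,8]
\begin{gather}
\Theta_k(x)=(1-x)^{\mu_+/2}(1+x)^{\mu_-/2}P_k^{(\mu_+,\mu_-)}(x),\qquad k=0,1,2,\dots,\label{Theta}\\
\mu_\pm^2=m^2+wb_\pm,\qquad \lambda_k^2=\Big(k+\frac{1+\mu_++\mu_-}{2}\Big)^2-2\alpha w .\label{mulam}
\end{gather}
In the notation of Ref.\ [8], $\mu_\pm=-2A_{1,2}$ and $\lambda_k=\nu-1/2$. We need these exponents for all $w\ne0$ with $\im w\ge0$. Put $s=1/w$. For a number in the closed lower half-plane, let the power $1/2$ denote its root in the closed fourth quadrant. Define
\begin{equation}\label{q}
\begin{gathered}
q_k=(k+\tfrac12)s^{1/2}+\tfrac12(m^2s+b_+)^{1/2}+\tfrac12(m^2s+b_-)^{1/2},\\
\mu_\pm=\sqrt w\,(m^2s+b_\pm)^{1/2},\qquad \lambda_k=\sqrt w\,(q_k^2-2\alpha)^{1/2}.
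\end{gathered}
\end{equation}
The last root is defined because $q_k$ lies in the closed fourth quadrant. These functions satisfy \eqref{mulam} and have the following properties.

(i) They are continuous in $w$, and $\re\mu_\pm\ge0$, $\re\lambda_k\ge0$. By \eqref{mulam}, $\lambda_k=k+O(1)$ as $k\to\infty$, for fixed $m$ and uniformly on compact sets of $w$.

(ii) The function $\Theta_ke_m$ behaves as $(\sin\theta)^{\mu_\pm}e_m$ at the two poles. It belongs to $H^1(S^2)$ if and only if
\begin{equation}\label{adm}
\text{for each sign, either }\ \re\mu_\pm>0\ \text{ or }\ m=b_\pm=0 .
\end{equation}
If $\im w>0$, then $\sqrt w$ lies in the open first quadrant and $q_k$ in the open fourth quadrant. In that case \eqref{adm} holds and $\re\lambda_k>0$.

(iii) For $w>0$ we have $\im\lambda_k\le0$ and $\im\lambda_k^2=2w\re q_k\im q_k\le0$. Since $\re q_k>0$, the number $\lambda_k^2$ is real exactly when both $\mu_\pm$ are real.

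(iv) Define the thresholds
\begin{equation}\label{wkm}
w_{km}=\sup\{w>0:\ \mu_+,\ \mu_-,\ \lambda_k\text{ are real}\}\in[0,\infty],
\end{equation}
with $w_{km}=0$ if the set is empty. For $s>0$ the quantities $m^2s+b_\pm$ are nondecreasing in $s$, strictly so if $m\ne0$, and $q_k$ is strictly increasing where it is real. Hence the three exponents are real for all $0<w\le w_{km}$. For $w>0$ it also follows that
\begin{equation}\label{equiv}
w<w_{km}\quad\Longleftrightarrow\quad \lambda_k>0\ \text{ and \eqref{adm} holds}.
\end{equation}
Indeed, monotonicity gives the implication to the right. Under the conditions on the right the exponents are real by (iii), and they remain real for slightly larger $w$.

The thresholds are nondecreasing in $k$ and $|m|$. For $k=m=0$, both $\mu_\pm$ are real if and only if $\alpha+\gamma\ge|\beta|$, and then $4\lambda_0^2=(1+\sigma\sqrt{2w})^2-8\alpha w$. This gives \eqref{w00}.

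When the exponents are complex, the $\Theta_k$ are not orthogonal in the Hermitian sense. The bilinear relation, however, persists by analytic continuation in $\mu_\pm$ [19]:
\begin{equation}\label{dk}
\int_{-1}^1\Theta_k\Theta_l\,dx=d_k\delta_{kl},\qquad
d_k=\frac{2^{\mu_++\mu_-+1}\,\Gamma(k+\mu_++1)\Gamma(k+\mu_-+1)}{(2k+\mu_++\mu_-+1)\,k!\,\Gamma(k+\mu_++\mu_-+1)} .
\end{equation}

\begin{lemma}
The functions $\Theta_k$ span a dense subspace of $L^2(-1,1)$. For $\xi\in C_c^\infty(-1,1)$ put $\xi_k=d_k^{-1}\int\xi\Theta_k\,dx$. Then $\xi=\sum_k\xi_k\Theta_k$ with uniform convergence. The coefficients $\xi_k$ decrease faster than any power of $k$, uniformly on compact sets of $w$.
\end{lemma}

\pf Since $\re\mu_\pm\ge0$, the polynomial $P_k^{(\mu_+,\mu_-)}$ has degree exactly $k$. The prefactor in \eqref{Theta} is bounded and has no zero in $(-1,1)$. Density thus follows from the density of polynomials.

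The generating function of the Jacobi polynomials is [19]
\[
\sum_kP_k^{(\mu_+,\mu_-)}(x)t^k=2^{\mu_++\mu_-}Q^{-1}(1-t+Q)^{-\mu_+}(1+t+Q)^{-\mu_-},
\]
where $Q=\sqrt{1-te^{i\theta}}\sqrt{1-te^{-i\theta}}$ with principal roots. For $|t|<1$ we have $\re Q>0$, $|Q|\ge1-|t|$ and $\re(1\pm t+Q)\ge1-|t|$. Cauchy's estimate on $|t|=1-1/(k+2)$ shows that $\sup|\Theta_k|$ grows at most as a power of $k$. By Stirling's formula $|d_k|$ is of exact order $1/(k+1)$. Integration by parts gives $\lambda_k^{2j}\int\xi\Theta_k\,dx=\int(\hat A^j\xi)\Theta_k\,dx$ for every $j$. Together with (i), this proves the decay of $\xi_k$. The series therefore converges uniformly, and by \eqref{dk} and density its sum is $\xi$. \epf

We can now find the Green function. Let $\im w>0$ and $\im z>0$, and let $\hat L_k,p_k,g_k$ correspond to $\lambda=\lambda_k$. The equality $p_k=-n$ is impossible: by (ii), $r^{-1}y_n\Theta_ke_m$ would be a solution in $H^1$ of \eqref{T} with $h=0$, contrary to Lemma 1. Again by (ii), $r^{-1}(g_k\chi)\Theta_ke_m\in H^1$ for $\chi\in C_c^\infty(0,\infty)$. Equation \eqref{sep} and Lemma 1 give
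\begin{equation}\label{Rk}
R(w,z)\big(r^{-1}\chi\Theta_ke_m\big)=w\,r^{-1}(g_k\chi)\Theta_ke_m .
\end{equation}
Consider the test functions
\begin{equation}\label{test}
h=r^{-1}\chi(r)\xi(x)e_m,\qquad \chi\in C_c^\infty(0,\infty),\quad \xi\in C_c^\infty(-1,1),\quad \chi,\xi\text{ real}.
\end{equation}
They span a dense subspace of $L_m^2$. Since $R(w,z)$ is bounded, it can be applied term by term to the expansion of $\xi$. Under \eqref{wz} we obtain, for $\im E>0$,
\begin{equation}\label{G}
G_h(E)\equiv\ip{(h,0)}{(\hat H-E)^{-1}(h,0)}=w\sum_{k=0}^\infty d_k\,\xi_k^2\int_0^\infty\chi\,(g_k\chi)\,dr .
\end{equation}

\section{The energy spectrum and the wave functions}

In this section $E=c^2(w-1)$, so the mass gap is the interval $0<w<2$.

\begin{theorem}
Let $a,\alpha,\beta,\gamma$ be any real numbers.

(a) The eigenvalues of $\hat H_m$ are exactly the energies $E_{nkm}$ determined by
\begin{equation}\label{en}
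n+\frac12+\lambda_k(w)=\alpha_0\sqrt{\frac{w}{2-w}},\qquad n,k=0,1,2,\dots,
\end{equation}
with $0<w<\min(2,w_{km})$. For given $n,k,m$ there is at most one such root. It exists if and only if $a>0$ and either $w_{km}\ge2$, or
\begin{equation}\label{exist}
0<w_{km}<2\quad\text{and}\quad n+\frac12+\lambda_k(w_{km})<\alpha_0\sqrt{\frac{w_{km}}{2-w_{km}}} .
\end{equation}
The eigenvalues of $\hat H$ have finite multiplicity and can accumulate only at $c^2$.

(b) At such a root put $N=n+\frac12+\lambda_k$ and
\begin{equation}\label{unkm}
u_{nkm}=\sqrt{\frac{\kappa\,n!}{D\,N\,d_k\,\Gamma(n+2\lambda_k+1)}}\ \frac{y_n(r)}{r}\,\Theta_ke_m,\qquad
D=\frac2w-\frac{2(2-w)}{N}\frac{d\lambda_k}{dw}.
\end{equation}
The vectors $(u_{nkm},\nabla u_{nkm}/(cw))$ form an orthonormal basis of the pure point subspace of $\hat H$.

(c) $\hat H$ has no singular continuous spectrum. For $h$ as in \eqref{test}, the series \eqref{G} extends continuously to the real axis outside a closed countable set. For every bounded Borel function $F$,
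\begin{equation}\label{compl}
\ip{(h,0)}{F(\hat H)(h,0)}=\sum_{n,k}F(E_{nkm})|\ip{u_{nkm}}{h}|^2+\frac1\pi\int_{\R}F(E)\im G_h(E)\,dE .
\end{equation}

(d) The absolutely continuous spectrum of $\hat H_m$ consists of the energies with $w\le0$ or $w\ge\min(2,w_{0m})$. The absolutely continuous and essential spectra of $\hat H$ both equal \eqref{main}.
\end{theorem}

\pf 1) \textit{Roots of the energy equation.} Any root of \eqref{en} in $(0,2)$ has real $\lambda_k$, so $w\le w_{km}$ by (iii). Division by $\sqrt w$ turns \eqref{en} into
\begin{equation}
(n+\tfrac12)s^{1/2}+(q_k^2-2\alpha)^{1/2}=\frac{\alpha_0}{\sqrt{2-w}} .
\end{equation}
For $0<w\le w_{km}$ the left side is positive and strictly decreasing in $w$, and it tends to infinity as $w\to0$. So there is no root if $a\le0$. If $a>0$, the right side increases from a finite value at $w=0$ to infinity at $w=2$. This proves uniqueness and the existence criterion.

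If a root satisfies $w\le2-\delta$ with $\delta>0$, then \eqref{en} bounds $n$ and $\lambda_k$, and \eqref{mulam} then bounds $k$ and $|m|$. Only finitely many triples $(n,k,m)$ have such a root. Let $X$ consist of $0$, $2$ and all roots in $(0,2)$, including those with $w=w_{km}$. The set $X$ is closed and countable.

2) \textit{Eigenvalues.} At a root with $w<w_{km}$, the function $r^{-1}y_n\Theta_ke_m$ lies in $H^1$ by \eqref{equiv}. It gives an eigenvector by \eqref{lift}.

Conversely, let $\Psi=(u,v)\neq0$ be an eigenvector of $\hat H_m$. If $w=0$, then $\nabla u=0$, so $u=0$ and $\dv v=0$ in $\Omega$. Since $\nabla C_c^\infty(\Omega)$ is dense in $\mathcal G$, this forces $v=0$. Hence $w\ne0$, $v=\nabla u/(cw)$ and $u\ne0$. Write $u=U(r,x)e_m$ and put
\[
Y_k(r)=r\int_{-1}^1\overline{U(r,x)}\,\Theta_k(x)\,dx .
\]
We claim that $\hat L_kY_k=0$. A direct integration by parts is not justified when \eqref{adm} fails, so we move off the real axis. Let $w_\delta=w+i\delta$, $E_\delta=E+ic^2\delta$ and
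\[
u_\delta=r^{-1}\chi\,\Theta_ke_m,\qquad h_\delta=(w_\delta r)^{-1}(\hat L_k\chi)\,\Theta_ke_m ,
\]
where $\chi\in C_c^\infty(0,\infty)$ and $\Theta_k,\hat L_k$ are taken at $w_\delta$. Both functions converge in $L^2$ as $\delta\downarrow0$. By (ii) and \eqref{lift}, the vector $\Phi_\delta=(u_\delta,\nabla u_\delta/(cw_\delta))$ satisfies $(\hat H-E_\delta)\Phi_\delta=(h_\delta,0)$. Thus $c^2\delta\|\Phi_\delta\|^2=\im\ip{h_\delta}{u_\delta}=O(1)$, and
\[
\ip{u}{h_\delta}=\ip{\Psi}{(\hat H-E_\delta)\Phi_\delta}=-ic^2\delta\ip{\Psi}{\Phi_\delta}=O(\delta^{1/2}).
\]
In the limit $\int Y_k\hat L_k\chi\,dr=0$ for all $\chi$, which proves the claim.

Since $u\in H^1$, both $Y_k$ and $Y_k/r$ lie in $L^2$. By Lemma 4 some $Y_k$ is nonzero. Lemma 2 shows that $0<w<2$, and that every $k$ with $Y_k\neq0$ satisfies \eqref{en} with $\lambda_k>0$. By (iii) the $\mu_\pm$ are real, so the $\Theta_k$ form an orthogonal basis. Therefore $u$ is a finite linear combination of the functions $r^{-1}y_n\Theta_ke_m$ for which \eqref{en} holds.

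It remains to verify \eqref{adm}. It could fail only if $m\ne0$ and, say, $\mu_+=0$. For $m\ne0$, membership in $H^1$ requires $u/\rho\in L^2$, and hence $U(r,1)=0$ for all $r$. But $\Theta_k(1)\ne0$, and the radial factors are linearly independent because their exponents $\lambda_k$ differ. This would give $u=0$. So \eqref{adm} holds, and $w<w_{km}$ by \eqref{equiv}. This proves (a) and shows that the vectors in (b) span all eigenspaces.

3) \textit{Normalization.} Fix an eigenvalue and its quantum numbers. The exponents are analytic near the root $w$. For $w'$ close to $w$ put
\begin{equation}\label{branch}
N(w')=n+\tfrac12+\lambda_k(w'),\qquad \kappa(w')=\frac{aw'}{N(w')},\qquad Z(w')=-\frac{a^2w'}{N(w')^2}.
\end{equation}
With these parameters, $u=r^{-1}y_n\Theta_ke_m$ solves \eqref{T} for $(w',Z(w'))$ and $h=0$, and it depends continuously on $w'$ in $H^1$. Apply \eqref{imag} at $w'=w+i\delta$, divide by $\delta$ and let $\delta\to0$. The result is $\|\nabla u\|^2=-w^2Z'(w)\|u\|^2$. Using $\alpha_0^2/N^2=(2-w)/w$, we get
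\[
\|\Psi\|^2=\big(1-c^{-2}Z'(w)\big)\|u\|^2=D\|u\|^2 .
\]
The Laguerre integral $\int_0^\infty y_n^2dr=N\Gamma(n+2\lambda_k+1)/(\kappa\,n!)$ and \eqref{dk} now give \eqref{unkm}.

Eigenvectors with different $E$ or different $m$ are orthogonal. If $E$ and $m$ agree, two distinct states have angular indices $k\ne l$. Let $y,\tilde y$ be their radial factors. The upper components and their radial derivatives are orthogonal by \eqref{dk}. The scalar product of the angular gradients contains the factor $\int y\tilde y\,r^{-2}dr$. Subtracting the two radial equations gives $(\lambda_k^2-\lambda_l^2)\int y\tilde y\,r^{-2}dr=0$. This proves (b).

4) \textit{Spectral measure.} For real $w\notin[0,2]$ we have $\re p_k\ge1/2$. For $0<w<2$ the condition $p_k=-n$ is \eqref{en}. So each term of \eqref{G} is continuous on $\{\im w\ge0\}\setminus X$. By (i) and Lemmas 3 and 4, the series converges uniformly on compact subsets of this set.

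By Stieltjes inversion, the spectral measure of $(h,0)$ is absolutely continuous outside $X$, with density $\pi^{-1}\im G_h$. On the countable set $X$ it consists of atoms, which are given by (a) and (b). This proves \eqref{compl}.

A closed subspace that reduces $\hat H_m$ and contains all these vectors $(h,0)$ contains $L_m^2\oplus0$. It then contains $\hat H(u,0)$, and hence $(0,\nabla u)$, for all $u\in C_c^\infty(\Omega)\cap L_m^2$. So it is the whole of $\mathcal H_m$. It follows that the singular continuous subspace is zero, and (c) is proved.

5) \textit{Location of the continuum.} For $0<w<\min(2,w_{0m})$, all of $\kappa,\eta,\mu_\pm,\lambda_k$ are real. Then $\im G_h=0$ outside $X$. By step 4, this interval contains no absolutely continuous spectrum.

Now take a real $w\notin X$ with $w<0$ or $w>\min(2,w_{0m})$, and suppose that $E$ is not in the spectrum of $\hat H_m$. Choose $\chi$ whose integrals against $M_{\eta,\lambda_0}(2\kappa r)$ and $W_{\eta,\lambda_0}(2\kappa r)$ are both nonzero. Write \eqref{Rk} for $k=0$ at the energy $E+i\delta$ and let $\delta\downarrow0$. The left side converges in $L^2$ to the upper component of a vector in $D(\hat H)$, and the right side converges pointwise. Hence
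\[
r^{-1}(g_0\chi)\,\Theta_0e_m\in H^1 .
\]
If $w\notin[0,2]$, this is false because $|g_0\chi|$ tends to a nonzero constant at infinity. If $w_{0m}<w<2$, then either one of $\mu_\pm$ or $\lambda_0$ is nonzero and purely imaginary. In the first case $\Theta_0e_m\notin H^1(S^2)$. In the second case $|g_0\chi|\sim Cr^{1/2}$ at zero with $C>0$, which contradicts Hardy's inequality.

All these energies thus belong to the spectrum. Outside the closed countable set $X$ the spectrum is purely absolutely continuous, so taking closures proves (d) for $\hat H_m$. The statement about $\hat H$ follows from $w_{0m}\ge w_{00}$ and the last assertion of (a). \epf

If $a>0$ and $w_{00}<2$, infinitely many bound states are embedded in the continuum of $\hat H$. Indeed, $w_{km}\ge2$ for large $|m|$, and then $E_{nkm}\to c^2$ as $n\to\infty$. We consider three special cases.

\noindent\textbf{5.1.} Let $f\ge0$. Then $\alpha+\gamma\ge|\beta|$ and $\inf f=\sigma^2/4-\alpha$, so $w_{00}=\infty$. For $a>0$ every triple $(n,k,m)$ gives exactly one level, and there are no others. This proves that the list of bound states in Ref.\ [8] is complete for repulsive $f$. Formula \eqref{compl} also covers the negative energies with $m^2+wb_\pm<0$, where the exponents are not real.

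\noindent\textbf{5.2.} Let $\alpha=\beta=0$ and $\gamma<0$, which is the Hartmann potential with an attractive ring term. Then $w_{km}=m^2/(2|\gamma|)$, and the spectrum is the whole real line however small $|\gamma|$ is. There is no bound state with $m=0$. For $a>0$ and $0<m^2<4|\gamma|$, the state $(n,k,m)$ exists if and only if
\begin{equation}
n+k+1<\frac{\alpha_0|m|}{\sqrt{4|\gamma|-m^2}} .
\end{equation}
For $a>0$ and $m^2\ge4|\gamma|$ it exists for all $n$ and $k$.

\noindent\textbf{5.3.} Let $\alpha+\gamma\ge|\beta|$ and $w_{00}<2$. The continuum in the gap is then produced by the origin. For $w_{km}<w<2$ the $\mu_\pm$ are real, $\lambda_k=-i\tau_k$ with $\tau_k>0$, and $W_{\eta,\lambda_k}$ is real. The connection formula [18]
\[
\frac{\Gamma(p)M_{\eta,\lambda}}{\Gamma(1+2\lambda)}-\frac{\Gamma(p-2\lambda)M_{\eta,-\lambda}}{\Gamma(1-2\lambda)}=-\frac{\sin2\pi\lambda}{\pi}\,\Gamma(p)\Gamma(p-2\lambda)\,W_{\eta,\lambda}
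\]
gives the imaginary part of \eqref{g}. Substituting it in \eqref{G}, we find $\pi^{-1}\im G_h=\sum_k|\int u_{Ekm}\bar h|^2$. The sum runs over the finitely many $k$ with $w_{km}<w$, and
\begin{equation}
u_{Ekm}=\sqrt{\frac{w\sinh2\pi\tau_k}{4\pi^2\kappa\,d_k}}\ \big|\Gamma(\tfrac12+i\tau_k-\eta)\big|\ \frac{W_{\eta,i\tau_k}(2\kappa r)}{r}\,\Theta_ke_m .
\end{equation}
These continuum wave functions decay exponentially at infinity and oscillate in $\ln r$ near the origin.

\section{The nonrelativistic limit}

We now let $c\to\infty$ with $a,\alpha,\beta,\gamma$ fixed. The thresholds $w_{km}$ do not depend on $c$, and $w=2+z/c^2\to2$ for fixed $z$.

\begin{theorem}
For all real couplings, the operator $-\frac12\Delta+2V$ on $C_c^\infty(\Omega)$ has a closed extension $\hat H_\infty$ with the following properties.

(a) The operators $e^{-it\hat H_\infty}$, $t\ge0$, form a contraction semigroup. For every $h\in L^2$, the upper component $u_c(t)$ of $e^{-it(\hat H-c^2)}(h,0)$ converges to $e^{-it\hat H_\infty}h$ in $L^2$, uniformly on bounded intervals of $t\ge0$.

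(b) The semigroup preserves the norm of every $h\in L_m^2$ if and only if $w_{0m}\ge2$. It preserves all norms if and only if $E_*=c^2$.

(c) For $a>0$ and all $n,k,m$, the number
\begin{equation}\label{ENR}
E^\infty_{nkm}=-\frac{2a^2}{\big(n+\frac12+\lambda_k(2)\big)^2}
\end{equation}
is an eigenvalue of $\hat H_\infty$. It is real if $w_{km}\ge2$ and has negative imaginary part otherwise.
\end{theorem}

\pf 1) Fix $z$ with $\im z>0$. At $w=2$ we have $\re\kappa>0$ and $\im\kappa<0$. If $a>0$, then $\im\eta>0$, so $\im p_k<0$ by (iii). If $a\le0$, then $\re p_k>0$. In both cases $g_k$ is defined at $w=2$.

Let $w\to2$ in the upper half-plane. By dominated convergence, both $r^{-1}\chi\Theta_ke_m$ and the right side of \eqref{Rk} converge in $L^2$. The limits of the former span a dense subspace by Lemma 4, and $\|R(w,z)\|\le1/\im z$. Hence $R(w,z)$ has a strong limit $R_\infty(z)$, which satisfies \eqref{Rk} with $w=2$ and the same norm bound.

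By uniqueness in Lemma 1, $R(w,z)$ obeys the resolvent identity in $z$, and so does $R_\infty(z)$. The function $R_\infty(z)h$ solves \eqref{T} with $w=2$, so $R_\infty(z)$ is injective. For $h\in C_c^\infty(\Omega)$, the identity $R(w,z)(-w^{-1}\Delta+2V-z)h=h$ passes to the limit, so the range is dense. Therefore $R_\infty(z)=(\hat H_\infty-z)^{-1}$ for a closed extension $\hat H_\infty$. The Hille--Yosida theorem gives the contraction semigroup.

2) It suffices to prove the convergence in (a) for $h\in C_c^\infty(\Omega)$. The vector $\Phi_c=(h,\nabla h/(2c))$ satisfies $(\hat H-c^2)\Phi_c=(\hat H_\infty h,0)$. Consequently
\begin{equation}\label{equi}
\|u_c(t)-u_c(t')\|\le|t-t'|\,\|\hat H_\infty h\|+\|\nabla h\|/c .
\end{equation}
For $\im z>0$ we also have
\[
i\int_0^\infty e^{izt}u_c(t)\,dt=R(2+z/c^2,z)h\ \longrightarrow\ i\int_0^\infty e^{izt}e^{-it\hat H_\infty}h\,dt .
\]
The exponentials $e^{izt}$ span a dense subspace of $L^1(0,\infty)$, and $\|u_c(t)\|\le\|h\|$. So the averages of $u_c$ over every bounded time interval converge in norm. Together with \eqref{equi}, this proves (a).

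3) Take $w=2$. The functions $u=r^{-1}y\Theta_ke_m$ with $y=g_k\chi$ span a core of $\hat H_\infty$ in $L_m^2$. For them, \eqref{sep} and an integration by parts give
\begin{equation}\label{flux}
2\im\ip{u}{\hat H_\infty u}=\|\Theta_k\|^2\lim_{\delta\downarrow0}\Big[\im\big(\overline{y(\delta)}\,y'(\delta)\big)+\im\lambda_k^2\int_\delta^\infty\frac{|y|^2}{r^2}dr\Big].
\end{equation}
The left side is the derivative of $\|e^{-it\hat H_\infty}u\|^2$ at $t=0$.

If $w_{0m}\ge2$, all exponents are real. Near zero, $y$ is $r^{1/2+\lambda_k}$ times an analytic function, so \eqref{flux} vanishes. Different $k$ are orthogonal. Hence $\hat H_\infty$ is symmetric in $L^2_m$ and the norm is conserved.

Let $w_{0m}<2$ and $k=0$. If one of $\mu_\pm$ is not real, take $0\ne y\in C_c^\infty(0,\infty)$ and $\chi=\hat L_0y$. Then \eqref{flux} is negative by (iii). Otherwise $\lambda_0=-i\tau$ with $\tau>0$. Choose $\chi$ so that $y\sim r^{1/2-i\tau}$ at zero. Then \eqref{flux} equals $-\tau\|\Theta_0\|^2$. This proves (b).

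4) Let $a>0$. For $w'$ near $2$ with $\im w'>0$, form $u_{w'}=r^{-1}y_n\Theta_ke_m$ with the parameters \eqref{branch}. Since $\re\kappa(2)>0$, this function is in $H^1$ by (ii), and it has a nonzero limit in $L^2$ as $w'\to2$. By Lemma 1,
\[
u_{w'}=(Z(w')-z)R(w',z)u_{w'} .
\]
Its limit is therefore an eigenfunction of $\hat H_\infty$ with eigenvalue $Z(2)$, which is \eqref{ENR}. By (iii) and (iv), $\lambda_k(2)$ is real if $w_{km}\ge2$ and has negative imaginary part otherwise. This proves (c). \epf

The limit $w\to2$ from the upper half-plane is Nelson's continuation in the mass [11]. Here it arises from the relativistic equation itself, through $w=2+z/c^2$. The relativistic evolution is unitary for every $c$. The probability lost in the limit is carried by the gradient component $v$.

\section{Conclusion}

We have determined the spectrum of the KFG equation with equal scalar and vector Coulomb plus ring-shaped potentials without any restriction on the couplings or the energy. The Hamiltonian is essentially self-adjoint, so the evolution does not depend on how the singularities are smoothed. The energy equation of Ref.\ [8] has at most one admissible root for each set of quantum numbers, and we have found exactly when this root exists. The resulting bound states and the absolutely continuous spectrum satisfy the completeness relation \eqref{compl}.

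The number $w_{00}$ in \eqref{w00} separates two regimes. For $w_{00}\ge2$ the spectrum in the mass gap is discrete and the nonrelativistic limit conserves probability. For $w_{00}<2$ the continuum covers part or all of the gap and the nonrelativistic limit is absorptive.

The proofs use the equality $S=V$, which confines the potential to one entry of \eqref{H}. They do not cover unequal scalar and vector potentials.

\bigskip
\noindent\textbf{References}

\noindent [1] H. Hartmann, Theor. Chim. Acta \textbf{24} (1972) 201.

\noindent [2] A. A. Makarov, Ya. A. Smorodinsky, Kh. Valiev, and P. Winternitz, Nuovo Cimento A \textbf{52} (1967) 1061.

\noindent [3] A. Hautot, J. Math. Phys. \textbf{14} (1973) 1320.

\noindent [4] A. D. Alhaidari, H. Bahlouli, and A. Al-Hasan, Phys. Lett. A \textbf{349} (2006) 87, arXiv:hep-th/0503208.

\noindent [5] F. Yasuk, A. Durmus, and I. Boztosun, J. Math. Phys. \textbf{47} (2006) 082302, arXiv:quant-ph/0606224.

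\noindent [6] M. Chabab and M. Oulne, arXiv:1003.4927 (2010).

\noindent [7] S.-H. Dong and M. Lozada-Cassou, Phys. Scr. \textbf{74} (2006) 285.

\noindent [8] Sh. M. Nagiyev, A. I. Ahmadov, and V. A. Tarverdiyeva, arXiv:2004.12645 (2020).

\noindent [9] Sh. M. Nagiyev and V. H. Badalov, arXiv:2607.16265 (2026).

\noindent [10] K. M. Case, Phys. Rev. \textbf{80} (1950) 797.

\noindent [11] E. Nelson, J. Math. Phys. \textbf{5} (1964) 332.

\noindent [12] T. Kato, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978) 105.

\noindent [13] J. Derezi\'nski and S. Richard, Ann. Henri Poincar\'e \textbf{19} (2018) 2869, arXiv:1712.04068.

\noindent [14] A. Yu. Voronin, arXiv:quant-ph/0209043 (2002).

\noindent [15] O. O. Ibrogimov, H. Langer, M. Langer, and C. Tretter, arXiv:1307.5896 (2013); O. O. Ibrogimov, P. Siegl, and C. Tretter, arXiv:1512.00759 (2015).

\noindent [16] A. E. Shabad, arXiv:hep-th/0208133 (2002).

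\noindent [17] M. Reed and B. Simon, Methods of Modern Mathematical Physics I: Functional Analysis, Academic Press, New York, 1980.

\noindent [18] F. W. J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\noindent [19] G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., American Mathematical Society, Providence, 1975, Chapter IV.

\end{document}
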